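# Global conservative solutions and peakon resolution for modified Camassa–Holm equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-component modified Camassa–Holm equation (2-mCH), with the multiplication rule compatible with its Lax pair, has been solved for finitely many positive peakons up to their first collision. We prove that it has a global solution for every pair of finite real measures as initial momenta. For positive momenta with the same null sets, we prove that every order preserving solution resolves in $H^1$ into at most countably many single peakons and bound pairs, and we compute the speeds of the pairs. For the one-component equation this gives global $H^1$-conserving solutions for all finite measures, and the resolution of every conservative solution with nonnegative momentum. The proofs rest on a Burgers equation for the velocity and on a one-way flow of energy in mass coordinates.

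**Contents.** 1. Introduction. 2. The Lagrangian formalism: ordered solutions. 3. Conservation and transport of energy. 4. Global existence. 5. Large time asymptotics. 6. Reductions. Appendix A. Proof of Lemma 6.1.

## 1. Introduction

If the compliance and the mass of an elastic bar are distributed according to measures $h$ and $g$, its longitudinal normal modes solve

$$\Phi_x=\begin{bmatrix}0&h\\-zg&0\end{bmatrix}\Phi,\qquad \Phi_1(-\infty)=\Phi_2(+\infty)=0. \tag{1.1}$$

Chang and Szmigielski [4] deformed this problem isospectrally by taking $h$ and $g$ proportional to $e^xm$ and $e^{-x}n$, where

$$\begin{gathered} m_t+(Qm)_x=0,\qquad n_t+(Qn)_x=0,\\ Q=(u-u_x)(v+v_x),\qquad m=u-u_{xx},\qquad n=v-v_{xx}.\end{gathered} \tag{1.2}$$

This is the 2-mCH of Song, Qu and Qiao [20]. For $v=u$ it becomes the modified Camassa–Holm equation (mCH) [8, 9, 18, 19], a cubic relative of the shallow water equation of [1].

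When $m$ or $n$ has an atom, $Q$ may jump there, and the products in (1.2) need a definition. The rule obtained in [3, 4] from the Lax pair is

$$m_t+(\langle Q\rangle m)_x=0,\qquad n_t+(\langle Q\rangle n)_x=0,\qquad \langle Q\rangle(x)=\tfrac12\big(Q(x-)+Q(x+)\big). \tag{1.3}$$

Solutions of (1.3) are called *conservative*. For multipeakons

$$u=\sum_{j=1}^N m_je^{-|x-x_j(t)|},\qquad v=\sum_{j=1}^N n_je^{-|x-x_j(t)|}, \tag{1.4}$$

the amplitudes are constant and $\dot x_j=\langle Q\rangle(x_j)$. In [4] these equations are integrated for positive amplitudes, as long as no two peakons collide. Global existence is proved there under inequalities between the amplitudes and the spectrum of (1.1). Under the same inequalities, the peakons are shown to group into pairs for large times.

In this paper we remove both the inequalities and the ansatz (1.4).

1. Equation (1.3) has a global solution for arbitrary finite real measures $m(0),n(0)$ (Theorem 4.3). The solution is *ordered*: the mass elements never overtake one another.
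2. Let $m(0),n(0)$ be positive and have the same null sets. Then every ordered solution approaches in $H^1$ a sum of single peakons and bound pairs, whose mutual distances tend to infinity (Theorem 5.3). Any amount of merging and splitting is allowed along the way. Neither the ordering nor the condition on null sets can be omitted (Examples 5.4 and 5.5).
3. For the mCH with nonnegative momentum the ordering is automatic, so the resolution holds for all conservative solutions (Theorem 6.2).

Apart from [2, 3, 4], the closest work is by Gao [10]. He formulated conservative solutions of the mCH for measure data and recorded their global existence and uniqueness as an open question. He proved existence for finitely many peakons by merging them at collisions, and showed that splitting destroys uniqueness. Theorem 4.3 settles existence for all finite measures, and for two components.

The global weak solutions of the mCH in [11, 12, 13] use a different product. Their peakons do not solve (1.3), and their $H^1$ norm need not be conserved. For local strong solutions of (1.2) and their blow-up see [14, 21], and for asymptotics on a nonzero background see [22]. Peakon resolution for the Camassa–Holm equation was obtained by spectral methods in [7].

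Our starting point is that $\langle Q\rangle$ is the Rankine–Hugoniot speed for the flux $Q^2/2$. This lets us borrow front tracking [5], Oleinik's one-sided estimate [17] and Dafermos' treatment of generalized characteristics [6]. The product form of $Q$ in Lagrangian variables appears for the mCH in [13]. The asymptotic analysis uses monotone partial energies, in the spirit of scattering arguments for Toda-type lattices [16] and of the monotonicity method for the Camassa–Holm equation [15].

## 2. The Lagrangian formalism: ordered solutions

For finite real measures $m,n$ we set $u=\frac12e^{-|\cdot|}*m$ and $v=\frac12e^{-|\cdot|}*n$. Away from the atoms,

$$Q(x)=\int_{y<x}e^{y}\,dm(y)\int_{y>x}e^{-y}\,dn(y). \tag{2.1}$$

Thus $Q$ is bounded and has one-sided limits everywhere. We write $[Q](x)=Q(x+)-Q(x-)$.

**Definition 2.1.** A *conservative solution* is a pair $m(t),n(t)$, $t\ge0$, of real measures of uniformly bounded total variation, continuous in $t$ against $C_c(\mathbb R)$, which satisfies (1.3) in the sense of distributions.

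Fix $L>0$ and measurable functions $\alpha,\beta$ on $(0,L)$ with $|\alpha|+|\beta|=1$. A *configuration* is a nondecreasing function $X:(0,L)\to\mathbb R$. It represents the push-forward measures

$$m=X_\#(\alpha\,d\xi),\qquad n=X_\#(\beta\,d\xi). \tag{2.2}$$

Every pair $(m,n)\ne(0,0)$ has such a representation. Put $\rho=|m|+|n|$ and $L=\rho(\mathbb R)$, and take

$$X(\xi)=\inf\{x:\rho((-\infty,x])>\xi\},\qquad \alpha=\frac{dm}{d\rho}\circ X,\qquad \beta=\frac{dn}{d\rho}\circ X.$$

We use this right-continuous representation for initial data.

The maximal open intervals on which $X$ is constant are its *cells*. The value of $X$ on a cell is the *position* of the cell. The remaining points of $[0,L]$ are *cuts*. If $\xi$ lies in a cell, $\xi^-$ and $\xi^+$ denote the left and right ends of that cell. If $\xi$ is a cut, we put $\xi^\pm=\xi$.

From now on $h$ and $g$ are functions of the label:

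$$h=\alpha e^{X},\quad g=\beta e^{-X},\quad H(\zeta)=\int_0^\zeta h,\quad G(\zeta)=\int_\zeta^Lg,\quad q=HG. \tag{2.3}$$

For $\xi<\eta$ let $k(\xi,\eta)=h(\xi)g(\eta)$. Then $|k|\le1$ and $q(\zeta)=\iint_{\xi<\zeta<\eta}k$. Accordingly $q(0)=q(L)=0$.

**Lemma 2.2.** *Every configuration has the following properties.*

1. *$|q|\le L^2$, and $q$ is $L$-Lipschitz.*
2. *For $x\in\mathbb R$ the numbers $a=|\{X<x\}|$ and $b=|\{X\le x\}|$ are cuts, and $Q(x-)=q(a)$, $Q(x+)=q(b)$. Every cut $\zeta\in(0,L)$ equals $a$ or $b$ for $x=X(\zeta)$. If $\xi$ is not an end of a cell, then*
$$\langle Q\rangle(X(\xi))=V(\xi):=\tfrac12\big(q(\xi^-)+q(\xi^+)\big). \tag{2.4}$$
3. *If configurations $X^j$ converge to $X$ almost everywhere, then $Q^j(x\pm)\to Q(x)$ at every $x$ which is not the position of a cell of $X$.*

*Proof.* The first claim follows from $|k|\le1$ and $|q'|=|hG-Hg|\le(L-\zeta)+\zeta$. Up to endpoints, the sets $\{X<x\}$, $\{X=x\}$, $\{X>x\}$ are the intervals $(0,a)$, $(a,b)$, $(b,L)$. Together with (2.1) this gives the second claim. The third is dominated convergence in the two factors of (2.1), written as integrals over $(0,L)$. ∎

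**Definition 2.3.** An *ordered solution* is a family of configurations $X(t,\cdot)$, $t\ge0$, with $\alpha,\beta$ independent of $t$, such that every $X(\cdot,\xi)$ is $L^2$-Lipschitz and

$$\partial_tX(t,\xi)=\langle Q\rangle(t,X(t,\xi))\quad\text{for almost all }(t,\xi). \tag{2.5}$$

Differentiating $\int\varphi(X)\alpha\,d\xi$ and $\int\varphi(X)\beta\,d\xi$ shows that (2.2) is then a conservative solution. Since $|\partial_tk|\le2L^2$, for each fixed label $\zeta$ we have

$$|\partial_tq(t,\zeta)|\le K:=L^4. \tag{2.6}$$

**Example 2.4.** Let $X$ be a step function with cuts $0=\zeta_0<\dots<\zeta_N=L$ and positions $x_1<\dots<x_N$. It represents (1.4), where $2m_j$ and $2n_j$ are the integrals of $\alpha$ and $\beta$ over the $j$-th cell. Equation (2.5) becomes

$$\dot x_j=\tfrac12\big(q(\zeta_{j-1})+q(\zeta_j)\big),\qquad q(\zeta_j)=4\sum_{i\le j<l}m_in_le^{x_i-x_l}. \tag{2.7}$$

So the multipeakons of [4] are ordered solutions for as long as they exist.

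## 3. Conservation and transport of energy

### 3.1. The energy flux

We define the energy, and its parts to the left and to the right of a label $\zeta$, by

$$E=\iint_{\xi<\eta}k,\qquad E_<(\zeta)=\iint_{\xi<\eta<\zeta}k=\int_0^\zeta Hg,\qquad E_>(\zeta)=\iint_{\zeta<\xi<\eta}k. \tag{3.1}$$

Both parts are $L$-Lipschitz in $\zeta$, and $E=E_<+q+E_>$.

Write $f^\pm(\eta)=f(\eta^\pm)$ and set

$$A(\zeta)=\int_0^\zeta H^-H^+g\,d\eta. \tag{3.2}$$

Since $X\le X(\eta)$ on $(0,\eta^+)$, we have

$$|H^+g|\le L,\qquad |A(\zeta)|,\,|A(\zeta^-)|\le L\zeta^2e^{X(\zeta)},\qquad |G(\zeta)|,\,|G(\zeta^+)|\le(L-\zeta)e^{-X(\zeta)}. \tag{3.3}$$

**Lemma 3.1.** *Let $X$ be an ordered solution. For almost every $t$ and all $\zeta\in(0,L)$,*

$$2\,\partial_tH(\zeta)=q(\zeta)H(\zeta)+A(\zeta)\qquad\text{if }\zeta\text{ is a cut at time }t, \tag{3.4}$$

$$-2\,\partial_tE_<(\zeta)=F(\zeta):=G(\zeta)A(\zeta^-)+G(\zeta^+)\big(A(\zeta)-A(\zeta^-)\big). \tag{3.5}$$

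*Proof.* Fix a time at which $\partial_tX=V$ for almost all labels. The Lipschitz bound in $t$ allows differentiation under the integrals. In particular $\partial_tH(\zeta)=\int_0^\zeta Vh$.

We use the following fact twice. Let $\zeta$ be a cut. Suppose two Lipschitz functions on $(0,\zeta]$ vanish at $0+$, have the same derivative at almost every cut, and have the same increment over every cell. Then they agree at $\zeta$, as one sees by integrating the derivative of their difference. The functions below are Lipschitz and vanish at $0+$ by (3.3).

First compare $GH^2+A$ with the primitive of $2Vh$. At almost every cut both derivatives equal $2qh$. On a cell $(p,r)$, with subscripts denoting values at the ends, the increments agree because

$$G_rH_r^2-G_pH_p^2+H_pH_r(G_p-G_r)=(G_pH_p+G_rH_r)(H_r-H_p).$$

This proves (3.4).

Since $V$ is constant on cells, (3.4) gives

$$2(\partial_tH-VH)(\eta)=2\,\partial_tH(\eta^-)-2V(\eta)H(\eta^-)=\big(A^--H^-H^+G^+\big)(\eta).$$

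Here $\partial_t H(\eta^-)$ means the partial derivative evaluated at the label $\eta^-$. As $\partial_tg=-Vg$, we obtain

$$-2\,\partial_tE_<(\zeta)=\int_0^\zeta g\,\big(H^-H^+G^+-A^-\big)\,d\eta .$$

Compare this integral with $GA$. At almost every cut both derivatives equal $g(H^2G-A)$. Over a cell $(p,r)$ the increment of the integral is

$$G_r(A_r-A_p)-A_p(G_p-G_r)=G_rA_r-G_pA_p.$$

This proves (3.5) at cuts. If $\zeta$ lies in a cell $(p,r)$, the integral equals

$$G_pA_p+G_r(A(\zeta)-A_p)-A_p(G_p-G(\zeta)),$$

which is $F(\zeta)$. ∎

**Corollary 3.2.** *The energy $E$ of an ordered solution is constant.*

*Proof.* By (3.3), $|F(\zeta)|\le3L^3(L-\zeta)$. Integrate (3.5) in time and let $\zeta\to L$. ∎

### 3.2. Monotonicity for positive measures

For positive measures, energy crosses each label from left to right only.

**Theorem 3.3.** *Let $X$ be an ordered solution with $\alpha,\beta\ge0$. For every $\zeta\in(0,L)$, the function $E_<(t,\zeta)$ is nonincreasing in $t$, the function $E_>(t,\zeta)$ is nondecreasing in $t$, and*

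$$F(\zeta)\ge G(\zeta^+)A(\zeta)\ge0,\qquad \int_0^\infty F(t,\zeta)\,dt\le2E. \tag{3.6}$$

*As $t\to\infty$, the functions $E_<$, $E_>$ and $q$ converge uniformly on $[0,L]$.*

*Proof.* The lower bound on $F$ follows from $G(\zeta)\ge G(\zeta^+)$ and $A\ge0$. With (3.5) and $0\le E_<\le E$, it gives the monotonicity of $E_<$ and the integral bound.

Now replace $X(\xi),\alpha(\xi),\beta(\xi)$ by $-X(L-\xi),\beta(L-\xi),\alpha(L-\xi)$. This reflects $q$ and $V$, exchanges $E_<$ with $E_>$, and reverses the direction of time in (2.5). Lemma 3.1 is local in time, so $E_>$ is nondecreasing.

Hence $E_<$, $E_>$ and $q=E-E_<-E_>$ converge pointwise. They are $L$-Lipschitz in $\zeta$, so the convergence is uniform. ∎

## 4. Global existence

In this section $\alpha$ and $\beta$ may have any signs.

The main obstacle is that (1.3) is not stable under weak limits. By (2.7), two peakons at distance $d$ travel together with speed $2m_1n_2e^{-d}$. As $d\to0$ they converge to a single moving peakon, whereas a single conservative peakon is at rest. We exclude such limits by approximating with multipeakons for which $Q$ has only small upward jumps.

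### 4.1. Multipeakons with small upward jumps

**Lemma 4.1.** *Let $\delta>0$. Every right-continuous step configuration is the initial value of an ordered solution with the following properties. Outside a locally finite set of event times it obeys (2.7), and each of its cells $(p,r)$ satisfies $q(r)-q(p)\le\delta$.*

*Proof.* Call $q(r)-q(p)$ the jump of the cell, and put $\tau=\delta/(4K)$. We evolve by (2.7), with two kinds of events.

*Splitting.* At the times $0,\tau,2\tau,\dots$ we subdivide every cell whose jump exceeds $\delta/2$. Since $q$ is continuous, there are points $p=\zeta_0<\dots<\zeta_l=r$ with

$$0<q(\zeta_j)-q(\zeta_{j-1})\le\delta/2.$$

The velocities (2.7) of the pieces are strictly increasing in $j$, so the pieces separate at once.

*Merging.* Cells that reach the same position are united into one cell. If this happens at a multiple of $\tau$, we merge before splitting.

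The velocities are bounded by $L^2$, and each merger lowers the number of cells. So the construction continues for all time, with finitely many events in each bounded interval.

We claim that for $i\tau\le t<(i+1)\tau$ all jumps are at most $\delta/2+2K(t-i\tau)\le\delta$. This holds just after splitting. By (2.6) it persists between mergers.

Suppose that cells with ends $\zeta_0<\dots<\zeta_l$ merge. At that moment each gap between them has a nonpositive left derivative. By (2.7), this means $q(\zeta_{j+1})\le q(\zeta_{j-1})$ for $0<j<l$. Therefore $q(\zeta_l)\le q(\zeta_0)$ for even $l$, and $q(\zeta_l)\le q(\zeta_1)$ for odd $l$. In both cases the united cell obeys the claimed bound. ∎

**Lemma 4.2.** *The solution constructed in Lemma 4.1 satisfies*

$$Q_t+\big(\tfrac12Q^2\big)_x=S,\qquad \|S\|_{L^\infty}\le K, \tag{4.1}$$

*in the sense of distributions on $t>0$. If $t$ is not an event time, $0<\theta\le t$ and $x<y$, then for all choices of signs*

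$$Q(t,y\pm)-Q(t,x\pm)\le\frac{y-x}{\theta}+K\theta+\delta. \tag{4.2}$$

*Proof.* Between two neighbouring trajectories, $Q=q(t,\zeta_j)$ is independent of $x$, and $|Q_t|\le K$. Across a trajectory,

$$\dot x_j[Q]=\langle Q\rangle[Q]=[\tfrac12Q^2].$$

Moreover $t\mapsto Q(t,\cdot)$ is continuous in $L^1_{\rm loc}$ by Lemma 2.2(3). So neither the trajectories nor the event times contribute singular terms, and (4.1) follows.

By Lemma 2.2(2), the left side of (4.2) equals $q(t,\zeta')-q(t,\zeta)$ for two cuts $\zeta\le\zeta'$, and $x\le X\le y$ between these cuts. We may assume $\zeta<\zeta'$.

Follow the two cuts backwards in time. Undoing a merger removes no cut. If undoing a splitting removes $\zeta$, replace it by the left end of the cell that was split. If it removes $\zeta'$, replace it by the right end of the cell that was split. For $t'\le t$ put

$$\Delta(t')=q(t',\zeta')-q(t',\zeta),\qquad w(t')=X(t',\zeta'-)-X(t',\zeta+)\ge0.$$

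A replacement leaves $w$ unchanged, because all pieces of the split cell have the same position at that moment. It does not decrease $\Delta$, because $q$ increases along the subdivision points. Hence (2.6) gives

$$\Delta(t')\ge\Delta(t)-2K(t-t').$$

By the bound on the jumps, the cell just right of $\zeta$ has velocity at most $q(\zeta)+\delta/2$. The cell just left of $\zeta'$ has velocity at least $q(\zeta')-\delta/2$. Thus $\dot w\ge\Delta-\delta$. Integration over $[t-\theta,t]$ gives

$$y-x\ge w(t)\ge\theta(\Delta(t)-\delta)-K\theta^2,$$

which is (4.2). ∎

### 4.2. Arbitrary finite measures

We call an ordered solution *entropic* if, whenever $0<\theta\le t$,

$$Q(t,y)-Q(t,x)\le\frac{y-x}{\theta}+K\theta\qquad\text{for almost all }x<y. \tag{4.3}$$

**Theorem 4.3.** *Every right-continuous configuration $X_0$ is the initial value of an entropic ordered solution. In particular, the 2-mCH has a global conservative solution for arbitrary finite real measures $m(0)$ and $n(0)$.*

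*Proof.* Choose right-continuous step configurations converging to $X_0$ at its continuity points, and numbers $\delta_j\to0$. Let $X^j$ be the corresponding solutions from Lemma 4.1.

By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence of $X^j(\cdot,\eta)$ converges locally uniformly for every $\eta$ in a countable dense set $D$ of continuity points of $X_0$. Define

$$X(t,\xi)=\inf_{\eta\in D,\ \eta>\xi}\ \lim_jX^j(t,\eta).$$

This is a family of configurations, $L^2$-Lipschitz in $t$, with $X(0,\cdot)=X_0$.

By monotonicity, $X^j(t,\cdot)\to X(t,\cdot)$ at the continuity points of the limit. All but countably many $\xi$ are continuity points for every rational $t$. For these $\xi$ the curves $\gamma^j=X^j(\cdot,\xi)$ converge locally uniformly to $\gamma=X(\cdot,\xi)$.

By Lemma 2.2(3), $Q^j\to Q$ boundedly and almost everywhere. Hence $Q$ satisfies (4.1), with $S$ a weak-$*$ limit of the sources. It also satisfies (4.3): first for $t$ outside a countable set, and then for all $t$ by continuity in $L^1_{\rm loc}$.

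It remains to prove that $\dot\gamma=\langle Q\rangle(\gamma)$ almost everywhere. Test (4.1) with the Lipschitz function

$$\psi(t)\,\big(1-|x-\gamma(t)|/\varepsilon\big)_+,\qquad \psi\in C_c^\infty(0,\infty),$$

and let $\varepsilon\to0$. This gives $\int\psi\,[\frac12Q^2-\dot\gamma Q](\gamma)\,dt=0$, that is,

$$[Q](\gamma)\,\big(\dot\gamma-\langle Q\rangle(\gamma)\big)=0\quad\text{for almost all }t. \tag{4.4}$$

The times at which $[Q](\gamma)=0$ are handled by (4.2). Let $t>0$ be an event time for none of the $X^j$, and let $x<\gamma(t)$ not be the position of a cell of $X(t,\cdot)$. For large $j$,

$$\dot\gamma^j(t)=\langle Q^j\rangle(t,\gamma^j(t))\le Q^j(t,x+)+\frac{\gamma^j(t)-x}{\theta}+K\theta+\delta_j .$$

Let $j\to\infty$, then $x\uparrow\gamma(t)$, then $\theta\downarrow0$. We obtain $\limsup_j\dot\gamma^j(t)\le Q(t,\gamma(t)-)$. Using a point to the right of $\gamma(t)$ gives in the same way $\liminf_j\dot\gamma^j(t)\ge Q(t,\gamma(t)+)$.

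The velocities are bounded, so Fatou's lemma on arbitrary time intervals yields

$$Q(\gamma+)\le\dot\gamma\le Q(\gamma-)\quad\text{for almost all }t. \tag{4.5}$$

Now (4.4) gives $\dot\gamma=\langle Q\rangle(\gamma)$ where $[Q](\gamma)\ne0$, and (4.5) gives it where $[Q](\gamma)=0$. ∎

**Corollary 4.4.** *An ordered solution given on a bounded interval $[0,T)$ extends to all $t\ge0$. In particular, every multipeakon can be continued past its collisions.*

*Proof.* Pass to right limits in $\xi$, which does not change the measures. By the Lipschitz bound, $X(t,\cdot)$ has a uniform limit as $t\uparrow T$. Apply Theorem 4.3 to this limit. ∎

## 5. Large time asymptotics

In the lemmas and theorems of this section, $X$ is any ordered solution with

$$\alpha>0,\quad\beta>0\qquad\text{almost everywhere}. \tag{5.1}$$

For the representation of initial data in Section 2, this says that $m(0)$ and $n(0)$ are positive and have the same null sets. For multipeakons it is the hypothesis $m_j,n_j>0$ of [4].

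### 5.1. Packets

Let $q_\infty=\lim_{t\to\infty}q(t,\cdot)$, which exists by Theorem 3.3. We call the connected components of the open set $\{q_\infty>0\}\subset(0,L)$ *packets*.

**Lemma 5.1.** *Let $\xi<\eta$. If $q_\infty$ has a zero in $(\xi,\eta)$, then $X(t,\eta)-X(t,\xi)\to\infty$. If $\xi$ and $\eta$ lie in one packet, then $X(t,\eta)-X(t,\xi)$ stays bounded.*

*Proof.* For $\xi<\zeta<\eta$, the monotonicity of $X$ and the bound $k\le1$ give

$$e^{X(\xi)-X(\eta)}\int_\xi^\zeta\alpha\int_\zeta^\eta\beta\ \le\ q(\zeta)\ \le\ L(\eta-\xi)+L^2e^{X(\xi)-X(\eta)}.$$

The lower bound proves the first claim.

For the second, choose $\varepsilon>0$ with $q(t,\cdot)\ge2\varepsilon$ on $[\xi,\eta]$ for large $t$. By the upper bound, $X$ increases by at most $\ln(L^2/\varepsilon)$ over any subinterval of length at most $\varepsilon/L$. Finitely many such subintervals cover $[\xi,\eta]$. ∎

The next lemma is the source of pairing. Three separated groups of mass at bounded distances would sustain a positive energy flux, and this is incompatible with (3.6).

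**Lemma 5.2.** *Every packet $P=(p,r)$ is of one of two types.*

1. *$P$ is single: $X(t,\eta)-X(t,\xi)\to0$ for all $\xi,\eta\in P$.*
2. *$P$ is a pair: there are $s\in P$ and $0<d<\infty$ such that, for $\xi,\eta\in P\setminus\{s\}$, the difference $X(t,\eta)-X(t,\xi)$ tends to $0$ if $\xi,\eta$ lie on the same side of $s$, and to $d$ if $\xi<s<\eta$.*

*Proof.* Fix $\xi_0\in P$. By Lemma 5.1 and Helly's theorem, every sequence of times tending to infinity has a subsequence $t_j$ along which $X(t_j,\cdot)-X(t_j,\xi_0)$ converges pointwise on $P$. The limit $Y$ is finite and nondecreasing.

Suppose that the support of the measure $dY$ contains two points $s_1<s_2$ of $P$. Choose labels in $P$ with

$$\xi_1<\xi_2<s_1<\xi_3<\xi_4<s_2<\xi_5<\xi_6 .$$

Then $Y(\xi_2)<Y(\xi_3)$ and $Y(\xi_4)<Y(\xi_5)$. By the Lipschitz bound in time, there are $\varepsilon,R>0$ such that for large $j$ and $|t-t_j|\le\varepsilon$,

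$$X(\xi_2)<X(\xi_3),\qquad X(\xi_4)<X(\xi_5),\qquad X(\xi_6)-X(\xi_1)\le R.$$

At these times $\eta^-\ge\xi_2$ for every $\eta>\xi_3$, and $\xi_4^+\le\xi_5$. Therefore

$$F(\xi_4)\ge G(\xi_5)H(\xi_2)^2\int_{\xi_3}^{\xi_4}g\ \ge\ e^{-2R}\Big(\int_{\xi_1}^{\xi_2}\alpha\Big)^2\int_{\xi_3}^{\xi_4}\beta\int_{\xi_5}^{\xi_6}\beta>0.$$

These times form a set of infinite measure, which contradicts (3.6). So $Y$ is constant on either side of some $s\in P$, with a jump $d\ge0$ at $s$.

It remains to show that the limit does not depend on the sequence. By Lemma 5.1, $k(t,\xi,\eta)\to0$ when $\xi<p<\eta$. For $\zeta\in P$, dominated convergence along $t_j$ therefore gives

$$\lim_{t\to\infty}\big(E_<(t,\zeta)-E_<(t,p)\big)=\iint_{p<\xi<\eta<\zeta}\alpha(\xi)\beta(\eta)-(1-e^{-d})\int_p^s\alpha\int_s^{\max(s,\zeta)}\beta .$$

The limit on the left exists by Theorem 3.3. Hence the last term, as a function of $\zeta$, is the same for all sequences. It vanishes identically if and only if $d=0$. Otherwise it vanishes precisely for $\zeta\le s$, which determines $s$, and its values then determine $d$. ∎

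### 5.2. Peakon resolution

A *block* is either a single packet or one of the halves $(p,s)$, $(s,r)$ of a pair. For a block $I$ with midpoint $\xi_I$, put

$$m_I=\frac12\int_I\alpha,\qquad n_I=\frac12\int_I\beta,\qquad x_I(t)=X(t,\xi_I).$$

There are at most countably many blocks, and $\sum_I(m_I+n_I)\le L/2$.

**Theorem 5.3.** *Every ordered solution satisfying (5.1) has at least one block, and the following statements hold as $t\to\infty$.*

1. *The solution resolves into peakons:*
$$\Big\|u(t)-\sum_Im_Ie^{-|\cdot-x_I(t)|}\Big\|_{H^1}+\Big\|v(t)-\sum_In_Ie^{-|\cdot-x_I(t)|}\Big\|_{H^1}\to0. \tag{5.2}$$
2. *If $I$ and $J$ are the left and right halves of a pair, then*
$$x_J(t)-x_I(t)\to d\in(0,\infty),\qquad \frac{x_I(t)}t\to c:=2m_In_Je^{-d}. \tag{5.3}$$
*Any two distinct blocks that do not form a pair satisfy $|x_J(t)-x_I(t)|\to\infty$.*
3. *The blocks and pairs carry all the energy:*
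$$E=\sum_I\ \iint_{\xi<\eta,\ \xi,\eta\in I}\alpha(\xi)\beta(\eta)+2\sum_{\rm pairs}c. \tag{5.4}$$
4. *The pairs, if there are any, can be listed from right to left, and their speeds satisfy $c_1\ge c_2\ge\cdots$.*

*Proof.* For almost all $\xi<\eta$, either both labels lie in one packet or $q_\infty$ has a zero strictly between them. By Lemmas 5.1 and 5.2, $k(t,\xi,\eta)$ therefore converges almost everywhere. The limit is $\alpha(\xi)\beta(\eta)$ within a block, $e^{-d}\alpha(\xi)\beta(\eta)$ between the halves of a pair, and zero otherwise.

With $c$ defined as in (5.3), Corollary 3.2 and dominated convergence give (5.4). Since $E>0$, there is at least one block. The same limit shows that $q_\infty(s)=2c$ for each pair.

To prove (5.2), write

$$u(t)=\frac12\int_0^Le^{-|\cdot-X(t,\xi)|}\alpha(\xi)\,d\xi$$

as an integral with values in $H^1$. For $\xi$ in a block $I$,

$$\big\|e^{-|\cdot-X(t,\xi)|}-e^{-|\cdot-x_I(t)|}\big\|_{H^1}\to0 .$$

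By dominated convergence, the integral over all the blocks differs from the sum in (5.2) by $o(1)$.

Up to a countable set, the remaining labels form $Z=\{q_\infty=0\}$. The squared $H^1$ norm of the integral over $Z$ is

$$\frac12\iint_{Z\times Z}e^{-|X(t,\xi)-X(t,\eta)|}\alpha(\xi)\alpha(\eta),$$

which tends to zero by Lemma 5.1. The proof for $v$ is the same.

The claims about distances in (2) are contained in the two lemmas. To find the speed of a pair, note that dominated convergence gives

$$e^{-x_I(t)}H(t,s)\to2m_I.$$

It thus suffices to show that $t^{-1}\ln H(t,s)\to c$.

Since $d>0$, there are cuts $\sigma=\sigma(t)$ with $\sigma(t)\to s$. By Lemma 5.1, $h/H(s)$ is bounded near $s$, uniformly for large $t$. Recalling that $\partial_tH(\zeta)=\int_0^\zeta Vh$, we get

$$\frac{H(\sigma)}{H(s)}\to1,\qquad \frac{\partial_tH(s)-\partial_tH(\sigma)}{H(s)}\to0,\qquad q(t,\sigma)\to2c.$$

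Apply (3.4) at $\sigma$. Since $0\le A/H\le L^2$, for almost all $t$ we obtain

$$\partial_t\ln H(t,s)=c+\frac{A(\sigma)}{2H(\sigma)}+o(1).$$

Fix $\zeta\in I$. For large $t$ we have $\zeta^+\le\sigma$ and $q(\sigma)\ge c$. By (3.3) and (3.6),

$$0\le\frac{A(\sigma)}{H(\sigma)}\le\frac{G(\sigma)A(\zeta)}{q(\sigma)}+L(\sigma-\zeta)\le\frac{F(\zeta)}{c}+L(s-\zeta)+o(1).$$

As $F(\cdot,\zeta)$ is integrable, all limit points of $t^{-1}\ln H(t,s)$ lie in $[c,\,c+L(s-\zeta)]$. Letting $\zeta\uparrow s$ proves (5.3).

Finally, the speeds of the pairs are nondecreasing from left to right, because $X$ is monotone. They are positive and, by (5.4), summable. So each pair has only finitely many pairs to its right, which proves (4). ∎

The following examples show that neither hypothesis of the theorem can be omitted.

**Example 5.4** (different null sets). Let $m,n$ be smooth nonnegative bumps, with the support of $n$ strictly to the left of that of $m$. Then $Q\equiv0$ by (2.1). This is a stationary ordered solution, and it does not resolve into peakons.

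**Example 5.5** (a solution that is not ordered). Let $m_1,m_2,n_1,n_2,d>0$ and $c=2m_1n_2e^{-d}$. Take a nonzero $f\in C_c(0,\infty)$ with $f\ge0$ and $\int f<2n_1$, and set

$$m=2m_1\delta_{ct}+2m_2\delta_{ct+d},\qquad n=f\,\mathbf 1_{x<ct}\,dx+\Big(2n_1-\int_0^{ct}f\Big)\delta_{ct}+2n_2\delta_{ct+d}.$$

By (2.1), $Q=2c$ on $(ct,ct+d)$ and $Q=0$ elsewhere. In $n_t$ the terms $\pm cf(ct)\delta_{ct}$ cancel, so (1.3) holds. The initial value is a positive two-peakon.

Locally uniformly, $u\to0$ and $v\to\frac12e^{-|\cdot|}*f\ne0$. This is incompatible with (5.2): there, local decay of $u$ forces every $|x_I|$ to infinity, and hence forces local decay of $v$.

### 5.3. Entropic solutions

For the solutions constructed in Theorem 4.3 the asymptotic state is simpler.

**Theorem 5.6.** *If an ordered solution satisfying (5.1) is entropic, then all its packets are single and $\|Q(t)\|_{L^\infty}\to0$. In particular, the velocities of the peakons in (5.2) tend to zero.*

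*Proof.* Let $I$ be the leftmost block of a packet $(p,r)$, and let $\xi<\eta$ lie in $I$. Put $a(t)=|\{X(t,\cdot)<X(t,\xi)\}|$. Then $a(t)\le\xi$, and $\liminf a(t)\ge p$ by Lemma 5.1. Since $q_\infty(p)=0$,

$$Q(t,X(t,\xi)-)=q(t,a(t))\le L(\xi-p)+o(1).$$

Pass to one-sided limits in (4.3) and use $X(t,\eta)-X(t,\xi)\to0$. For every $\theta>0$ we obtain

$$\limsup_{t\to\infty}\ \sup_{\xi\le\zeta\le\eta}Q(t,X(t,\zeta)\pm)\le L(\xi-p)+K\theta .$$

Let $\theta\downarrow0$ and $\xi\downarrow p$. It follows that $Q(t,X(t,\zeta)\pm)\to0$, uniformly for $\zeta$ in compact subsets of $I$. By (2.5), $x_I(t)=o(t)$, so by (5.3) the packet is not a pair.

Fix $\varepsilon>0$. The compact set $\{q_\infty\ge\varepsilon\}$ is a finite union of compact subsets of single packets. At a cut $\zeta$, the value $q(t,\zeta)$ is one of the numbers $Q(t,X(t,\zeta)\pm)$. Since $q\to q_\infty$ uniformly, this compact set contains no cut for large $t$.

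All values of $Q$ are values of $q$ at cuts. Hence $\limsup_{t\to\infty}\|Q(t)\|_{L^\infty}\le\varepsilon$. ∎

**Remark 5.7.** A positive two-peakon is an ordered solution forming a pair, while an entropic solution with the same initial value has no pairs. So both types of packet occur, and which one occurs depends on the continuation. We do not prove uniqueness of entropic solutions. For a general ordered solution we also do not claim that single packets have an asymptotic speed.

## 6. Reductions

### 6.1. From measures to multipeakons

For (1.4), with $\alpha,\beta$ constant on each cell,

$$E=4\sum_{i<j}m_in_je^{x_i-x_j}+2\sum_jm_jn_j .$$

This is twice the Hamiltonian of [4, Theorem 3.1].

Under the inequalities imposed in [4], Theorems 6.6 and 7.7 of that paper attach to each eigenvalue $z$ of (1.1) two neighbouring peakons, with speed $2/z$ and limiting distance $\ln(m_jn_{j+1}z)$. Eliminating $z$ gives (5.3). The relation between the speed and the shape of a pair thus survives collisions, splittings and the passage to general measures. The closed formulae and exponential error terms of [4] rely on isospectrality, and we do not extend them.

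### 6.2. From 2-mCH to 1-mCH

A conservative solution of the mCH is a conservative solution with $m=n$. Equation (1.3) is then the weak formulation of [10].

If $m(0)=n(0)$, then $\alpha=\beta$, and every ordered solution has $m=n$ for all time. In this case

$$E=\frac12\iint e^{-|x-y|}\,dm(x)\,dm(y)=\|u\|_{H^1}^2 .$$

With one component the phenomenon of Example 5.5 cannot occur. The following lemma is proved in Appendix A.

**Lemma 6.1.** *Every nonzero conservative solution of the mCH with $m(t)\ge0$ for all $t$ is represented by an ordered solution with $\alpha=\beta=\frac12$.*

**Theorem 6.2.**

1. *For every finite real measure $m(0)$, the mCH has a global conservative solution. The function $u$ is bounded and Lipschitz on $[0,\infty)\times\mathbb R$, belongs to $C([0,\infty);H^1)$, and has constant $H^1$ norm.*
2. *Every nonzero conservative solution of the mCH with $m(t)\ge0$ for all $t$ has constant $H^1$ norm and resolves as in Theorem 5.3, with $n_I=m_I$. Moreover*
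$$\|u(0)\|_{H^1}^2=2\sum_Im_I^2+2\sum_{\rm pairs}c .$$

*Proof.* Existence and conservation in (1) are Theorem 4.3 and Corollary 3.2. The regularity follows from $u=\frac12\int e^{-|\cdot-X|}\alpha\,d\xi$, the Lipschitz bound on $X$, and the continuity of translations in $H^1$.

Part (2) follows from Lemma 6.1, Corollary 3.2 and Theorem 5.3, since the integral over a block in (5.4) now equals $2m_I^2$. ∎

## Appendix A. Proof of Lemma 6.1

Put $b=\langle Q\rangle$. For $\varphi\in C_c^\infty(\mathbb R)$ and $t'<t$, Definition 2.1 gives

$$\int\varphi\,dm(t)-\int\varphi\,dm(t')=\int_{t'}^t\!\int\varphi'\,b\,dm\,d\tau. \tag{A.1}$$

Since $b$ and the total mass are bounded, a cutoff extends (A.1) to smooth $\varphi$ with $\varphi$ and $\varphi'$ bounded. Taking $\varphi=1$ shows that the mass is a constant, which we call $L/2$. Then $0\le b\le L^2$ by (2.1).

Let $M(t,x)=2m(t)((-\infty,x])$, and let $M^\varepsilon$ be its convolution in $x$ with a nonnegative mollifier. By (A.1), $M^\varepsilon$ is Lipschitz and

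$$-L^2M^\varepsilon_x\le M^\varepsilon_t\le0.$$

Integrate along the lines of speed $0$ and $L^2$, let $\varepsilon\to0$, and use right continuity in $x$. This gives

$$M(t,x)\le M(t',x)\le M\big(t,x+L^2(t-t')\big).$$

Hence $X(t,\xi)=\inf\{x:M(t,x)>\xi\}$ is $L^2$-Lipschitz in $t$. It represents $m(t)$ with $\alpha=\beta=\frac12$.

Put $w=\partial_tX-b(t,X)$. Differentiate (A.1) for a countable family of $\varphi$ whose derivatives are dense in $C_0(\mathbb R)$. For almost every $t$ we obtain $X_\#(w\,d\xi)=0$. By Lemma 2.2(2), the function $\zeta\mapsto\int_0^\zeta w$ then vanishes at every cut. Consequently $w=0$ at almost every cut, and $w$ has mean zero on each cell.

Two Lipschitz functions of $t$ have equal derivatives almost everywhere on the set where they coincide. Apply this to $X(\cdot,\xi)$ and $X(\cdot,\eta)$, and use Fubini's theorem. For almost every $t$, the function $w$ is then constant almost everywhere on each cell. So $w=0$ almost everywhere, which is (2.5). ∎
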